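\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}

\title[Singularly perturbed equations: a short proof]{A short proof of the central limit theorem for singularly perturbed discrete differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drmota and Hainzl obtained a central limit theorem for discrete differential equations whose order jumps from $1$ to $k$ when a parameter $x$ moves away from $1$. We give a short proof, which is the same for every $k$ and relies on no earlier theorem about such equations. It rests on the observation that the perturbation is regular in a weighted $\ell^1$ algebra. As a by-product, the equation no longer has to be linear in its highest discrete derivative.
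\end{abstract}

\maketitle

\section{Introduction}

The \emph{discrete derivative} of a power series $F=\sum_{i\ge0}f_iu^i$ is $\Delta F=(F-f_0)/u$. A \emph{discrete differential equation} (DDE), or catalytic equation, of order $k$ expresses $F$ through $F,\Delta F,\dots,\Delta^kF$. Recursive decompositions of planar maps and lattice paths are the classical sources of such equations.

Bousquet-M\'elou and Jehanne~\cite{BMJ} showed how to reduce a polynomial DDE of order $k$ to $3k$ algebraic equations. For positive non-linear DDEs the coefficients of $f_0$ typically have the subexponential factor $n^{-5/2}$. This was proved by Drmota, Noy and Yu~\cite{DNY} for order one, by Drmota and Hainzl~\cite{DH2} for order two under an extra condition, and by Contat and Curien~\cite{CC} for every order. The first two of these papers also give limit laws for parameters that leave the order unchanged.

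In~\cite{DH}, Drmota and Hainzl turned to the \emph{singularly perturbed} equation
\begin{equation}\label{eq:dde}
F=zQ(z,u,F,\Delta F)+(x-1)zR(z,u,x,F,\Delta F,\dots,\Delta^kF)
\end{equation}
for $F(z,u,x)=\sum_{i\ge0}f_i(z,x)u^i$. Their main result, which they apply to patterns in triangulations, is a central limit theorem for the random variables given by
\begin{equation}\label{eq:Xn}
\mathbb P(X_n=m)=\frac{[z^nx^m]f_0(z,x)}{[z^n]f_0(z,1)}.
\end{equation}
Their proof starts from the $3k$ equations and follows $k-1$ roots of size $|x-1|^{1/(k-1)}$. A rescaling, which needs $R$ to be linear in $\Delta^kF$, eliminates $3(k-1)$ of the equations. The remaining three are treated with the singularity theorems of~\cite{DNY,DH2}.

We avoid the small roots altogether. For the norm $\sum_i|f_i|r^i$ the operator $\Delta$ is bounded, so the order of the perturbation plays no role. We apply the implicit function theorem to~\eqref{eq:dde} with two values of $r$. A critical value continues $F$ analytically away from the dominant singularities (Lemma~\ref{lem:away}). A small value shows that, close to the positive singularity, $F$ satisfies a DDE of order \emph{one} (Lemma~\ref{lem:order}). What is left is an ordinary square-root singularity.

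Several ingredients are borrowed. The plan of expressing $f_1,\dots,f_{k-1}$ through $f_0$ is that of~\cite{DH}. Lemma~\ref{lem:kernel} combines the method of~\cite{BMJ}, the positive system of~\cite{DNY}, and the formula for $f_0'$ used by Schaeffer~\cite{Sch} and in~\cite[Section~2]{DH2}. We treat this system by the usual Drmota--Lalley--Woods argument~\cite[Section~VII.6]{FS}. The closest precedents for our use of $\ell^1$ are the fixed point arguments of Drmota and Panagiotou~\cite{DP} and Hainzl~\cite{Hai}, which eliminate additional unknowns from particular map equations.

Section~\ref{sec:main} contains the theorem and its complete proof. Section~\ref{sec:hyp} checks that our assumptions hold in the setting of~\cite{DH} and explains why linear equations lie outside it.

\section{Singular perturbations of first order equations}\label{sec:main}

Let $Q(z,u,y_0,y_1)$ and $R(z,u,x,y_0,\dots,y_k)$ be rational and regular at the point $z=u=y_i=0$, $x=1$. Then~\eqref{eq:dde} has a unique power series solution in $z$ and $u$, with coefficients rational in $x$. We omit the argument $x$ of $F$ and $f_i$ when $x=1$, and we put
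\[
a_n(x)=[z^n]f_0(z,x),\qquad A=zQ,\qquad A_0=A_{y_0},\qquad A_1=A_{y_1}.
\]
The first two assumptions concern positivity and non-degeneracy.
\begin{itemize}
\item[(A)] $Q$ has non-negative Taylor coefficients, and none of
\[
Q(z,0,0,0),\quad Q_u(z,u,y_0,0),\quad Q_{y_0y_0}+Q_{uy_0},\quad Q_{y_1}(z,0,f_0(z),f_1(z))
\]
vanishes identically.
\item[(B)] Each $a_n(x)$ is a power series in $x$ whose coefficients are non-negative and summable, as~\eqref{eq:Xn} requires.
\end{itemize}
The last condition in (A) says that the equation for $f_0$ really involves $f_1$. This is all we need of the strong connectivity assumed in~\cite{DH}.

Let $U(z)$ be the power series determined by $U=UA_0+A_1$, where $A_0$ and $A_1$ are evaluated at $(z,U,F(z,U),\Delta F(z,U))$, and set
\[
Y(z)=(U,V,W),\qquad V=F(z,U),\qquad W=\Delta F(z,U).
\]
Thus $V=f_0+UW$. The series $U,V,W$ have non-negative coefficients and no constant term. They are non-zero, because the first, second and fourth conditions in (A) give $f_0\ne0$, $\Delta F\ne0$ and $U\ne0$ in turn.

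In~\cite{DH}, $Q$ and $R$ must be analytic in a sufficiently large region containing the singular values of the solution. The following precise version suffices.
\begin{itemize}
\item[(C)] The radius of convergence $\rho>0$ of $f_0(z)$ and the singular values $Y_*=(u_*,v_*,w_*)=Y(\rho)$ are finite. The Taylor series of $Q$ converges in a neighbourhood of $(\rho,Y_*)$. The denominator of $R$ does not vanish at $(z,u,1,F(z,u),\dots,\Delta^kF(z,u))$ for $|z|\le\rho$, $|u|\le u_*$.
\end{itemize}
As $\rho<\infty$, there are infinitely many $n$ with $a_n(1)>0$. Let $d$ be the greatest common divisor of their differences, and let $j$ be their common residue modulo $d$.

\begin{theorem}\label{thm:main}
Assume \textup{(A)--(C)}. There are functions $c(x)$ and $\rho(x)$, analytic at $x=1$ with $c(1)>0$ and $\rho(1)=\rho$, such that
\begin{equation}\label{eq:asym}
a_n(x)=c(x)\,n^{-5/2}\rho(x)^{-n}\bigl(1+O(1/n)\bigr)\qquad(n\equiv j\bmod d)
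\end{equation}
uniformly in a complex neighbourhood of $x=1$. All other $a_n(x)$ vanish. Moreover, there are constants $\mu,\sigma\ge0$ such that, as $n\to\infty$ with $n\equiv j\bmod d$,
\[
\frac{X_n-\mu n}{\sqrt n}\to N(0,\sigma^2),\qquad \mathbb EX_n=\mu n+O(1),\qquad \mathbb VX_n=\sigma^2n+O(1).
\]
\end{theorem}

This contains \cite[Theorem~1]{DH}, where $R$ is in addition linear in $y_k$. As usual, $N(0,0)$ is the point mass at $0$.

The proof uses the Banach algebras
\[
\B_r=\Bigl\{T=\sum_{i\ge0}t_iu^i:\ \|T\|_r=\sum_{i\ge0}|t_i|r^i<\infty\Bigr\},\qquad\text{in which}\quad \|\Delta T\|_r\le\frac{\|T\|_r}{r}.
\]
Its main step can be seen in the example worked out in~\cite{DH}.

\begin{example}
Consider $T=1+z^2uT^2+z\Delta T+z\varepsilon\Delta^2T$ with $z\neq0$. Writing $T=t+uG$ turns this into
\[
G=\frac{t-1-z^2u(t+uG)^2-z\varepsilon\Delta G}{z-u}.
\]
On the unit ball of $\B_r$ around $(t-1)/z$, the right-hand side has Lipschitz constant $O(r+|\varepsilon|/r)$. If we choose first $r$ and then $\varepsilon$ small, it is a contraction. All coefficients of its fixed point are therefore analytic in $(z,\varepsilon,t)$, including at $\varepsilon=0$.
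\end{example}

For the general case we begin with two facts about order one.

\begin{lemma}\label{lem:kernel}
Suppose that $F=f_0(z)+uG(z,u)$ satisfies $F=A(z,u,F,G)$, where $A,f_0,G$ are any analytic functions or formal series. At a zero of the kernel $K=u-uA_0-A_1$, the vector $Y=(u,F,G)$ satisfies
\begin{equation}\label{eq:sys}
Y=\Psi(z,Y),\qquad\text{where}\quad\Psi=(uA_0+A_1,\ A,\ A_u+y_1A_0),
\end{equation}
and we have $(1-A_0)f_0'=A_z$.
\end{lemma}

\begin{proof}
Differentiating the equation with respect to $u$ and to $z$ gives
\[
KG_u=A_u+GA_0-G,\qquad KG_z=A_z-(1-A_0)f_0'.\qedhere
\]
\end{proof}

In particular $Y(z)=(U,V,W)$ solves~\eqref{eq:sys} for $A=zQ$, and then $\Psi$ has non-negative coefficients. We call $Q$ \emph{linear} if it has degree at most one in $(y_0,y_1)$.

\begin{lemma}\label{lem:crit}
$Q$ is not linear, and the non-negative matrix $M=\Psi_Y(\rho,Y_*)$ is irreducible with spectral radius $1$.
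\end{lemma}

\begin{proof}
By Pringsheim's theorem $f_0$ is singular at $\rho$. If $A=a+by_0+cy_1$ with functions $a,b,c$ of $(z,u)$, then~\eqref{eq:sys} and $V=f_0+UW$ give
\[
U=Ub+c,\qquad(1-b)f_0=a,\qquad(1-b-Ub_u-c_u)W=a_u+b_uf_0.
\]
By (A), the last two right-hand sides are positive at $z=\rho$, so neither bracket vanishes there. The implicit function theorem then continues $U$, and hence $f_0$, across $\rho$. This is impossible, so $Q$ is not linear.

It follows that $\Psi_1$ depends on $y_0$ or $y_1$. By (A), $\Psi_2$ depends on both $u$ and $y_1$, and $\Psi_3$ depends on $y_0$. Since $Y_*>0$, the matrix $M$ is irreducible.

For $0<z<\rho$ the positive vector $Y'$ satisfies $Y'=\Psi_z+\Psi_YY'\ge\Psi_YY'$. So $\Psi_Y(z,Y(z))$ has spectral radius at most $1$, and the same holds for its limit $M$. If $I-M$ were invertible, then $Y$ and $f_0=V-UW$ would continue across $\rho$. Hence $1$ is an eigenvalue.
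\end{proof}

We now let $x$ vary. Write~\eqref{eq:dde} as $F=\Phi(z,x,F)$ and let $0<r\le u_*$. By positivity, $z\mapsto F(z,\cdot)$ is a continuous map from $|z|\le\rho$ to $\B_r$, with $\|F\|_r\le v_*$ and $\|\Delta F\|_r\le w_*$. The map $\Phi$, with values in $\B_r$, is analytic near each of the points $(z,1,F(z,\cdot))$. Indeed, by (C) the series for $Q$ converges in norm, and the denominator of $R$ is invertible by Wiener's lemma: an element of $\B_r$ with no zero in $|u|\le r$ has an inverse in $\B_r$ (see \cite[Theorem~18.21]{Rud}). Because of the factor $x-1$, the derivative of $\Phi$ in its last argument at these points does not involve $R$. It is
\begin{equation}\label{eq:L}
L_z:\ T\mapsto A_0T+A_1\Delta T,
\end{equation}
with $A_0$ and $A_1$ evaluated at $(z,u,F(z,u),\Delta F(z,u))$.

\begin{lemma}\label{lem:away}
Let $D=\{z:|z|\le\rho,\ z^d\ne\rho^d\}$. Then $(z,x)\mapsto F(z,\cdot,x)$ extends to an analytic map from a neighbourhood of $D\times\{1\}$ to $\B_{u_*}$.
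\end{lemma}

\begin{proof}
Take $r=u_*$ and put $\Lambda(z,y_0,y_1)=(A_0+A_1/u_*)(z,u_*,y_0,y_1)$. By~\eqref{eq:L} and the first equation of~\eqref{eq:sys},
\[
\|L_z\|\le\Lambda\bigl(|z|,\|F\|_r,\|\Delta F\|_r\bigr)\le\Lambda(\rho,v_*,w_*)=1.
\]
We claim that the second inequality is strict on $D$. For $|z|<\rho$ this holds because $z$ divides $\Lambda$. Let $|z|=\rho$ and $z^d\ne\rho^d$. Then $|f_0(z)|<f_0(\rho)$ by the definition of $d$. By (A), $Q$ has a monomial divisible by $y_0^2$ or $uy_0$, and $F$ depends on $u$. So some $f_i$ with $i\ge1$ dominates, coefficientwise, a positive multiple of $z^mf_0$ for some $m$. Thus $|f_i(z)|<f_i(\rho)$, which gives both $\|F\|_r<v_*$ and $\|\Delta F\|_r<w_*$. As $Q$ is not linear, $\Lambda$ depends on $y_0$ or $y_1$, and the claim follows.

So $I-L_z$ is invertible for $z\in D$, and the implicit function theorem gives an analytic solution of $T=\Phi(z,x,T)$ through each point $(z,1,F(z,\cdot))$. These solutions fit together, by local uniqueness and the continuity of $z\mapsto F(z,\cdot)$. Near $z=0$ we obtain a power series solution of~\eqref{eq:dde}, which must be $F$.
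\end{proof}

From now on $z_1$ denotes any real number below $\rho$ and sufficiently close to it. Since $U(z_1)<u_*$, Lemma~\ref{lem:away} shows that $F(z,u,x)$ is analytic at $(z_1,U(z_1),1)$.

\begin{lemma}\label{lem:order}
There is a function $\tilde A(z,u,y_0,y_1,x)$, analytic at $(\rho,Y_*,1)$ and equal to $A$ for $x=1$, such that for every such $z_1$
\[
F=\tilde A(z,u,F,\Delta F,x)\qquad\text{for $(z,u,x)$ near $(z_1,U(z_1),1)$.}
\]
\end{lemma}

\begin{proof}
Regard
\[
t+uG-\Phi(z,x,t+uG)=0
\]
as an equation for $G\in\B_r$ with three scalar parameters $z,x,t$. At $(\rho,1,f_0(\rho))$ it has the solution $G=\Delta F(\rho,\cdot)$. Since $\Delta(uG)=G$, formula~\eqref{eq:L} shows that the derivative with respect to $G$ there is multiplication by $K=u-uA_0-A_1$. The constant term of $K$ is $-A_1(\rho,0,f_0(\rho),f_1(\rho))\ne0$. Hence $K$ is invertible in $\B_r$ once $r$ is small.

Fix such an $r$. By the implicit function theorem, all nearby solutions are given by one analytic map $G=\sum_{i\ge1}\gamma_i(z,x,t)u^{i-1}$. Now $F(z_1,\cdot)\to F(\rho,\cdot)$ in $\B_r$ as $z_1\to\rho$. Together with Lemma~\ref{lem:away}, this yields
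\[
f_i(z,x)=\gamma_i(z,x,f_0(z,x))\qquad\text{for $i\ge1$ and $(z,x)$ near $(z_1,1)$.}
\]
As $f_0=F-u\Delta F$ and $\Delta^{i+1}F=(\Delta^iF-f_i)/u$, we can take
\[
\tilde A=A+(x-1)zR(z,u,x,y_0,\dots,y_k),\qquad y_{i+1}=\frac{y_i-\gamma_i(z,x,y_0-uy_1)}{u}\quad(1\le i<k).
\]
At $(\rho,Y_*,1)$ we have $u=u_*>0$, $y_0-uy_1=f_0(\rho)$ and $y_i=\Delta^iF(\rho,u_*)$. So $\tilde A$ is analytic there by (C).
\end{proof}

\begin{lemma}\label{lem:sqrt}
There are functions $\rho(x)$ and $H(\xi,x)$, analytic at $1$ and at $(0,1)$, with $\rho(1)=\rho$ and $H_\xi(0,1)<0$, such that for every such $z_1$
\begin{equation}\label{eq:sqrt}
z\,\partial_zf_0(z,x)=H\bigl(\sqrt{1-z/\rho(x)},\,x\bigr)\qquad\text{for $(z,x)$ near $(z_1,1)$.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crit} and the Perron--Frobenius theorem, $1$ is a simple eigenvalue of $M$ with positive left and right eigenvectors $\lambda$ and $\nu$. We normalise $\nu_1=1$. We have $\lambda\Psi_z>0$ at $(\rho,Y_*)$, and also $\lambda\Psi_{YY}(\nu,\nu)>0$ because $\Psi_2=A$ is not linear.

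Form $\tilde\Psi$ from $\tilde A$ as in~\eqref{eq:sys}, and consider the four equations
\[
Y=\tilde\Psi(z,Y,x),\qquad u=u_*-s
\]
for the four unknowns $z$ and $Y=(u,y_0,y_1)$. Their linearisation at $(\rho,Y_*)$, for $(s,x)=(0,1)$, is $(I-M)\dot Y=\Psi_z\dot z$, $\dot u=0$. Multiplying by $\lambda$ gives $\dot z=0$. Then $\dot Y$ is a multiple of $\nu$, and so it vanishes. Hence the nearby solutions $(z,Y)$ form an analytic function of $(s,x)$. Differentiating once and twice in $s$ at $(0,1)$, and multiplying by $\lambda$ again, we find
\[
z_s=0,\qquad Y_s=-\nu,\qquad z_{ss}=-\frac{\lambda\Psi_{YY}(\nu,\nu)}{\lambda\Psi_z}<0.
\]
Thus $z_s(s,x)=0$ has an analytic solution $s(x)$ with $s(1)=0$. Put $\rho(x)=z(s(x),x)$. By Taylor's formula, $1-z(s,x)/\rho(x)=(s-s(x))^2E(s,x)$ with $E$ analytic and $E(0,1)>0$. We may therefore replace the coordinate $s$ by $\xi=(s-s(x))\sqrt E$, which satisfies $\xi^2=1-z/\rho(x)$.

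Let $H(\xi,x)$ be the value of $z\tilde A_z/(1-\tilde A_0)$ at the solution with coordinates $(\xi,x)$. It is analytic, since $1-A_0=A_1/u_*>0$ at $(\rho,Y_*)$. At this point the partial derivatives of $zA_z/(1-A_0)$ in $u$ and $y_0$ are non-negative, and the one in $y_1$ is positive. As $z_s=0$ and $Y_s=-\nu$, we get $H_\xi(0,1)<0$.

It remains to connect these solutions with $F$. For $(z,x)=(z_1,1)$ the kernel of the equation in Lemma~\ref{lem:order} is the unperturbed one. It is analytic in $|u|<u_*$ and non-zero at $u=0$, so its zero $U(z_1)$ is isolated. By Rouch\'e's theorem the kernel has a zero $u$ close to $U(z_1)$ for all $(z,x)$ close to $(z_1,1)$. By Lemma~\ref{lem:kernel}, applied to $\tilde A$, the point $(z,u,F,\Delta F)$ is one of the solutions above, and $z\,\partial_zf_0=H(\xi,x)$. Finally, $s$ is close to $u_*-U(z_1)>0$, so $\xi$ is the principal square root.
\end{proof}

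\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (B), $a_n(1)=0$ forces $a_n(x)=0$ for all $x$. Hence $h=z\,\partial_zf_0$ satisfies $h(\omega z,x)=\omega^jh(z,x)$, where $\omega$ runs through the $d$-th roots of unity.

Choose first $\delta>0$, then $\eta\in(0,\delta)$, and then a disc around $x=1$, each sufficiently small. By Lemma~\ref{lem:away} and compactness, $h$ is analytic and bounded for $x$ in this disc and $z$ in
\[
\{z:\ |z|<\rho+\eta,\ |z-\omega\rho|>\delta\text{ for all }\omega\}.
\]
The right-hand side of~\eqref{eq:sqrt} is analytic in the disc $|z-\rho|<3\delta$ slit along the ray $\rho(x)[1,\infty)$. The two regions overlap in the set $\{|z|<\rho+\eta,\ \delta<|z-\rho|<3\delta\}$, which misses the ray, is connected, and contains $z_1=\rho-2\delta$. By the identity theorem,~\eqref{eq:sqrt} holds on the whole overlap. By symmetry, $h$ therefore continues to the disc $|z|<\rho+\eta$ slit along the $d$ rays $\omega\rho(x)[1,\infty)$.

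We now use the transfer theorem (\cite{FO}; \cite[Theorem~VI.5 and Lemma~IX.2]{FS}) in the following form. Let $g(\zeta)$ be analytic and bounded in a disc of radius greater than $1$ slit along the rays $\omega[1,\infty)$. Suppose that $g(\omega\zeta)=\omega^jg(\zeta)$ and
\[
g(\zeta)=g_0+g_1\sqrt{1-\zeta}+g_2(1-\zeta)+O(|1-\zeta|^{3/2})\qquad(\zeta\to1).
\]
Then $[\zeta^n]g=-\frac{dg_1}{2\sqrt\pi}n^{-3/2}+O(n^{-5/2})$ for $n\equiv j\bmod d$, uniformly in any parameter for which the assumptions hold uniformly. For $g(\zeta)=h(\rho(x)\zeta,x)$ we have $[\zeta^n]g=na_n(x)\rho(x)^n$. This proves~\eqref{eq:asym} with $c(x)=-dH_\xi(0,x)/(2\sqrt\pi)$.

The rest is Hwang's quasi-power argument~\cite{Hwa}. By~\eqref{eq:asym}, for large $n\equiv j\bmod d$,
\[
\log\frac{a_n(e^\tau)}{a_n(1)}=n\alpha(\tau)+\beta_n(\tau),\qquad\alpha(\tau)=\log\frac{\rho}{\rho(e^\tau)},
\]
where the $\beta_n$ are analytic and uniformly bounded in a fixed disc around $0$, and $\beta_n(0)=0$. The left-hand side is the cumulant generating function of $X_n$. Cauchy's estimates give $\mathbb EX_n=\mu n+O(1)$ and $\mathbb VX_n=\sigma^2n+O(1)$ with $\mu=\alpha'(0)$ and $\sigma^2=\alpha''(0)$, which are therefore non-negative. Taking $\tau=it/\sqrt n$ shows that the characteristic function of $(X_n-\mu n)/\sqrt n$ tends to $e^{-\sigma^2t^2/2}$.
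\end{proof}

\section{The assumptions and the linear case}\label{sec:hyp}

In~\cite[Theorem~1]{DH}, $n$ runs through residue classes that are defined by the asymptotics $a_n(1)\sim c_jn^{-5/2}\rho^{-n}$, the other classes being negligible. In that setting we thus have $\rho<\infty$ and $f_0'(\rho)<\infty$. This already implies the last condition in (A) and the finiteness in (C), however one reads strong connectivity and singular values there.

\begin{proposition}\label{prop:hyp}
Assume \textup{(A)} without its last condition. Suppose that $\rho$ and $f_0'(\rho)$ are finite and that the series of $Q$ converges near $(\rho,0,f_0(\rho),0)$. Then $Q_{y_1}(z,0,f_0,f_1)\ne0$, and $Y(\rho)$ is finite.
\end{proposition}

\begin{proof}
If $Q_{y_1}(z,0,f_0,f_1)=0$, then positivity gives $f_0=A(z,0,f_0,0)$. Differentiating, we find $(1-A_0)f_0'=A_z>0$ at $z=\rho$. So $A_0\ne1$ there and $f_0$ continues across $\rho$, which is impossible. It follows as before that $U$ and $W$ are non-zero. By Lemma~\ref{lem:kernel}, the series $zf_0'=zA_z/(1-A_0)$ dominates $A(z,Y)=V=f_0+UW$ coefficientwise. Hence $U,V,W$ are finite at $\rho$.
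\end{proof}

What remains of (C) is the requirement of a large enough region of analyticity. So Theorem~\ref{thm:main} covers all of~\cite[Theorem~1]{DH}.

The conditions on the derivatives of $Q$ in~\cite{DH}, taken by themselves, also admit linear equations. These lie outside the setting just described, by Proposition~\ref{prop:hyp} and Lemma~\ref{lem:crit}; their typical exponent is $-3/2$, see~\cite{DNY}. The next example shows that the theorem cannot be extended to them.

\begin{example}
Let $p=(1+x)^2/4$, $q=(1-x)^2/4$ and $\varepsilon=1/200$, and consider
\[
F=g+\varphi\,(uF+\Delta F),\qquad g=\frac{zp}{1-zp},\qquad\varphi=zp(1+\varepsilon zq).
\]
This has the form~\eqref{eq:dde} with $Q=1/(1-z)+uy_0+y_1$, which satisfies (A) and has a strongly connected dependency graph. (Adding $y_1-\varphi(y_0+y_2)$ to $R$ makes the order two without changing the solution.)

We first check that $F$ has non-negative coefficients. It is a non-negative combination of the series $g\varphi^m$ times powers of $u$, and
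\[
[z^nx^l]\,g\varphi^m=4^{-n}\binom{2n}{l}\sum_{0\le i<n-m}\binom mi\varepsilon^i\kappa_{2i},\qquad
\binom{2n}{l}\kappa_r=[x^l](1-x)^r(1+x)^{2n-r}.
\]
With $S=2n-2l$, the numbers $P_r=\kappa_r\,(2n)!/(2n-r)!$ satisfy the Krawtchouk recurrence $P_{r+1}=SP_r-r(2n-r+1)P_{r-1}$ with $P_0=1$. So $P_r$ is the characteristic polynomial, in $S$, of a symmetric tridiagonal matrix with zero diagonal and entries at most $\sqrt{2nr}$. Hence $P_{2i}$ is a product of $i$ factors $S^2-s^2$ with $0\le s^2\le16in$, and $P_{2i}\ge-(16in)^i$. Using $(2n)!/(2n-2i)!\ge(2n/e)^{2i}$ and $\binom mi\le(en/i)^i$, we see that the term with index $i\ge1$ is at least $-(4e^3\varepsilon)^i>-2^{-i}$. The term with $i=0$ equals $1$, so the sum is non-negative.

On the other hand, $f_0=g\,(1-\sqrt{1-4\varphi^2})/(2\varphi^2)$. For $x$ near $1$ it has square-root singularities at $zp=\pm\frac12-\frac{\varepsilon q}{4p}+O(q^2)$, where $g$ is close to $1$ and to $-\frac13$, respectively. Adding their contributions for $x=e^{it/\sqrt n}$ gives
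\[
\mathbb E\,e^{it(X_n-n)/\sqrt n}=e^{-t^2/4}\,\frac{3e^{-\varepsilon t^2/8}-(-1)^ne^{\varepsilon t^2/8}}{3-(-1)^n}+o(1).
\]
The limit is not Gaussian for either parity of $n$.
\end{example}

\section{Conclusions}

The proof uses only that the perturbation vanishes at $x=1$ and is analytic along the unperturbed solution. Neither its order nor the way in which it depends on $\Delta^kF$ matters. In particular, the transition from order $1$ to order $k$ remains smooth when $R$ is not linear in $y_k$, which answers the question raised in the last section of~\cite{DH}.

The order of the \emph{unperturbed} equation does matter, since we rely on the positivity of the system~\eqref{eq:sys}. To perturb an equation of order two or more in the same way, one would need a substitute for Lemmas~\ref{lem:crit} and~\ref{lem:sqrt}.

\begin{thebibliography}{99}

\bibitem{BMJ} M.~Bousquet-M\'elou and A.~Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, \emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.

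\bibitem{CC} A.~Contat and N.~Curien, Universality for catalytic equations and fully parked trees, arXiv:2503.17348.

\bibitem{DH2} M.~Drmota and E.-M.~Hainzl, Universal asymptotic properties of positive functional equations with one catalytic variable, arXiv:2212.07741.

\bibitem{DH} M.~Drmota and E.-M.~Hainzl, Singularly perturbed discrete differential equations, arXiv:2603.19484.

\bibitem{DNY} M.~Drmota, M.~Noy and G.-R.~Yu, Universal singular exponents in catalytic variable equations, \emph{J. Combin. Theory Ser. A} 185 (2022), 105522.

\bibitem{DP} M.~Drmota and K.~Panagiotou, A central limit theorem for the number of degree-$k$ vertices in random maps, \emph{Algorithmica} 66 (2013), 741--761.

\bibitem{FO} P.~Flajolet and A.~Odlyzko, Singularity analysis of generating functions, \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

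\bibitem{Hai} E.-M.~Hainzl, Asymptotic normality of pattern counts in random maps II, arXiv:2603.19485.

\bibitem{Hwa} H.-K.~Hwang, On convergence rates in the central limit theorems for combinatorial structures, \emph{European J. Combin.} 19 (1998), 329--343.

\bibitem{Rud} W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\bibitem{Sch} G.~Schaeffer, On universal singular exponents in equations with one catalytic parameter of order one, \emph{Proceedings of EUROCOMB'23} (2023), 806--811.

\end{thebibliography}

\end{document}
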